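\documentclass{amsart}
\usepackage{amssymb}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Gen}{\mathcal{T}}
\newcommand{\Zet}{\mathcal{Z}}
\newcommand{\bth}{\mathbf{3}}
\newcommand{\la}{\ell_{\bth}}
\newcommand{\leqa}{\leq_{\bth}}
\newcommand{\red}{\operatorname{Red}}
\newcommand{\oc}{\operatorname{ocyc}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}

\title[Cacti, Ears and $3$-Cycles]{Cacti, Ears and the Alternating Group Generated by $3$-Cycles}
\author{Claude}
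\date{Autonomous unpublished manuscript}
\keywords{Alternating group, zeta polynomial, Hurwitz action, cacti, lifting invariant}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of M\"uhle and Nadeau on the alternating group generated by $3$-cycles. The zeta polynomial of the interval below a long cycle is read off from one equation for labeled trees. The Hurwitz orbits of reduced factorizations are found by splitting off three consecutive points of a cycle at a time, and they are told apart by a matching and by signs in a Clifford algebra.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a group with a generating set $\Gen$ that is a union of conjugacy classes. The shortest words over $\Gen$ with product $g$ are called \emph{reduced}. They form a set $\red_{\Gen}(g)$, and their number of letters is the \emph{length} $\ell_{\Gen}(g)$. The group becomes a graded poset if we put $x\leq_{\Gen}y$ whenever $\ell_{\Gen}(x)+\ell_{\Gen}(x^{-1}y)=\ell_{\Gen}(y)$. Two basic problems are to count the multichains below an element $g$, and to find the orbits of the \emph{Hurwitz action} of the braid group on $\red_{\Gen}(g)$.

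For the symmetric group $\Sym_N$ and its transpositions both answers are classical. The interval below a long cycle is the lattice of noncrossing partitions~\cite{Biane}, whose multichains were counted by Kreweras~\cite{Kreweras}, and the Hurwitz action on reduced words is transitive~\cite{Hurwitz}.

\medskip

M\"uhle and Nadeau~\cite{MN} solved the corresponding problems for the alternating group $\Alt_N$ and its $3$-cycles. We indicate this generating set by the subscript $\bth$. Their two main results are as follows.

\begin{theorem}[{\cite[Theorem~1.1]{MN}}]\label{thm:zeta}
For $n\geq 0$ and $N=2n+1$, the interval of $(\Alt_N,\leqa)$ between the identity and $c=(1\;2\;\ldots\;N)$ has zeta polynomial
\[
\Zet(q)=\frac{q}{q(2n+1)-n}\binom{q(2n+1)-n}{n}.
\]
\end{theorem}

The proof in~\cite{MN} embeds the interval in the noncrossing partition lattice. It then sums a formula of Goulden and Jackson~\cite{GJ} over all cycle types, using a lemma from~\cite{KM}, and sums again over all rank jumps, using a Rothe--Hagen identity. The theorem was extended to longer cycles in~\cite{MNW}, again through noncrossing partitions. Ehrenborg and Hetyei~\cite{EH} recovered the values $\Zet(2)$ and $\Zet(-1)$ with generating functions. Our proof counts labeled trees directly. It needs no noncrossing partitions, no refined enumeration and neither summation.

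\begin{theorem}[{\cite[Theorem~1.2]{MN}}]\label{thm:hurwitz}
If $N\geq 3$ and $x\in\Alt_N$ has exactly $2k$ cycles of even length, then $\red_{\bth}(x)$ consists of $(2k)!/k!=(k+1)(k+2)\cdots(2k)$ Hurwitz orbits.
\end{theorem}

For $k>0$ the only earlier proof that we know is the one in~\cite{MN}. It settles $k=0$ first, obtains a parity invariant from a case distinction, and then moves each admissible $3$-cycle to the front of a word by means of several families of explicit braids. We treat all $k$ at once. A pigeonhole argument reduces the problem to the permutation $(1\;2)(3\;4)$, and the parity is replaced by the lifting invariant of Fried and Serre~\cite{Fried,Serre}, whose invariance is a short computation.

We use no result of~\cite{MN}. Apart from basic facts on exponential generating functions and Clifford algebras, the only outside input to the two proofs is the textbook formula~\eqref{eq:raney}.

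\medskip

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:words} describes the reduced words, and is the common basis for the proof of Theorem~\ref{thm:zeta} in Section~\ref{sec:enum} and the proof of Theorem~\ref{thm:hurwitz} in Section~\ref{sec:hurwitz}. Section~\ref{sec:ext} adapts the first proof to longer cycles.

%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%

Permutations act on $[N]=\{1,\ldots,N\}$ and are composed from right to left, so that $(a\;b\;c)=(a\;b)(b\;c)$. Fixed points count as cycles. A cycle is \emph{odd} or \emph{even} according to its number of points. We write $\cyc(x)$ for the number of cycles of $x$, and $\oc(x)$ for the number of odd ones. An element of $\Alt_N$ has an even number of even cycles.

\subsection{Multichains}
At an integer $q\geq 1$, the zeta polynomial $\Zet(q)$ of $[e,c]_{\bth}$ counts the sequences $e=y_0\leqa y_1\leqa\cdots\leqa y_q=c$. Put $x_i=y_{i-1}^{-1}y_i$. Since $\la$ is subadditive, this substitution shows that $\Zet(q)$ is the number of $(x_1,\ldots,x_q)\in\Alt_N^q$ with
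\begin{equation}\label{eq:multichain}
x_1x_2\cdots x_q=c\qquad\text{and}\qquad \la(x_1)+\cdots+\la(x_q)=\la(c).
\end{equation}

We shall use the following instance of Lagrange inversion~\cite[Equation~(5.60)]{GKP}. For integers $p,q\geq 1$, the unique power series $F$ with $F=1+zF^p$ satisfies
\begin{equation}\label{eq:raney}
[z^n]\,F^q=\frac{q}{pn+q}\binom{pn+q}{n}.
\end{equation}

\subsection{The Hurwitz Action}
A \emph{word} is a sequence $\ww=t_1|t_2|\cdots|t_n$ of $3$-cycles, its \emph{letters}. The braid generator $\sigma_i$ and its inverse replace the letters $s|t$ in positions $i,i+1$ by
\[
t\,|\,t^{-1}st\qquad\text{and}\qquad sts^{-1}\,|\,s,
\]
respectively. We write $\ww\sim\ww'$ for words in the same orbit. These moves preserve the product $x$ of the word and the group generated by its letters. The next three standard rules may be applied to a word or to any consecutive part of it.
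\begin{enumerate}
\item[(H1)] Adjacent letters that commute may be swapped.
\item[(H2)] With $g=t_1\cdots t_{i-1}$, we have $\ww\sim gt_ig^{-1}|t_1|\cdots|t_{i-1}|t_{i+1}|\cdots|t_n$.
\item[(H3)] All letters may be conjugated simultaneously by any power of $x$.
\end{enumerate}
For (H2), apply $\sigma_{i-1}^{-1},\ldots,\sigma_1^{-1}$ in turn. For (H3), note that applying $\sigma_1,\ldots,\sigma_{n-1}$ in turn gives $t_2|\cdots|t_n|x^{-1}t_1x$. After $n$ such rounds every $t_i$ has become $x^{-1}t_ix$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Reduced Words in $3$-Cycles}\label{sec:words}
%%%%%%%%%%%%%%%%%%%%%%

We first write down some words for a given $x\in\Alt_N$ with $2k$ even cycles.

\begin{definition}
If $a$ lies in a cycle of $x$ of length at least $3$, then the \emph{ear} of $x$ at $a$ is the $3$-cycle $u_x(a)=\bigl(a\;\,x(a)\;\,x^2(a)\bigr)$.
\end{definition}

The permutation $u_x(a)^{-1}x$ arises from $x$ by taking $a$ and $x(a)$ out of their cycle and making them fixed points. Removing ears for as long as possible, we get
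\begin{equation}\label{eq:peel}
x=u_1u_2\cdots u_m\,x_0,
\end{equation}
where $u_i$ is an ear of $u_i\cdots u_mx_0$, and $x_0$ is a product of $2k$ disjoint transpositions, one inside each even cycle of $x$. We fix one such expression and put $\uu=u_1|\cdots|u_m$.

Now split the $2k$ transpositions into $k$ pairs. Write each pair as $(a\;b),(c\;d)$ with $a<b$, $c<d$ and $a<c$, and number the pairs by increasing $a$. The product $(a\;b)(c\;d)$ of the $j$th pair is represented by both of the words
\[
\vv_j^{+}=(a\;b\;c)\,|\,(b\;c\;d)\qquad\text{and}\qquad \vv_j^{-}=(b\;a\;c)\,|\,(a\;c\;d).
\]
The words $\uu|\vv_1^{\varepsilon_1}|\cdots|\vv_k^{\varepsilon_k}$, for all pairings and all signs $\varepsilon_j$, are the \emph{normal words} for $x$. There are $(2k-1)!!\,2^k=(2k)!/k!$ of them. Since $N-4k=\oc(x_0)=\oc(x)+2m$, each has $m+2k=(N-\oc(x))/2$ letters.

To see that they are reduced we use a special case of Ree's inequality~\cite{Ree}.

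\begin{lemma}\label{lem:ree}
If the $r$ letters of a word permute a set $B$ and generate a transitive group on it, then their product has at most $2r-|B|+2$ cycles on $B$.
\end{lemma}
\begin{proof}
Replace each letter $(a\;b\;c)$ by $(a\;b)(b\;c)$. The $2r$ transpositions are the edges of a connected graph on $B$. Start from the identity, which has $|B|$ cycles, and multiply by the transpositions in order, drawing the edges at the same time. Exactly $|B|-1$ edges link two components of the graph drawn so far, and each of these joins two cycles. Each of the other $2r-|B|+1$ edges adds at most one cycle.
\end{proof}

The \emph{blocks} of a word are the orbits on $[N]$ of the group generated by its letters. Each block is a union of cycles of the product, each letter moves points of one block only, and Hurwitz equivalent words have the same blocks. The length formula in the next statement is due to Herzog and Reid~\cite{HR}.

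\begin{proposition}\label{prop:blocks}
For $x\in\Alt_N$ we have $\la(x)=(N-\oc(x))/2$. If $B$ is a block of a reduced word for $x$ and $r$ is the number of letters in $B$, then either
\begin{itemize}
\item $B$ is a single odd cycle of $x$ and $|B|=2r+1$, or
\item $B$ is the union of two even cycles of $x$ and $|B|=2r$.
\end{itemize}
\end{proposition}
\begin{proof}
Take any word for $x$ and a block $B$ with $r$ letters. Suppose that $B$ contains $\alpha$ odd and $\beta$ even cycles of $x$. The restriction of $x$ to $B$ is a product of $3$-cycles, so $\beta$ is even. Hence $2\alpha+\beta\geq 2$, with equality only for $(\alpha,\beta)=(1,0)$ or $(0,2)$. By Lemma~\ref{lem:ree},
\[
2r\;\geq\;|B|+\alpha+\beta-2\;\geq\;|B|-\alpha.
\]
Summing over the blocks shows that the word has at least $(N-\oc(x))/2$ letters. Normal words attain this bound. In a reduced word both inequalities are therefore equalities for every block, which gives the two cases.
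\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Enumeration of Multichains}\label{sec:enum}
%%%%%%%%%%%%%%%%%%%%%%

Fix $q\geq 1$, and let $(x_1,\ldots,x_q)$ be a tuple of permutations of a finite nonempty set $X$. Its \emph{incidence graph} has a vertex for each point of $X$, and a vertex of \emph{color} $i$ for each cycle of $x_i$. Every point is adjacent to the $q$ cycles that contain it. This graph is connected if and only if $x_1,\ldots,x_q$ generate a transitive group.

\begin{definition}
The tuple is an \emph{odd cactus} on $X$ if its incidence graph is a tree and every cycle of every $x_i$ is odd.
\end{definition}

All members of an odd cactus are even permutations. The definition does not mention their product, and it is symmetric in the colors.

\begin{lemma}\label{lem:cactus}
Let $N=2n+1$. A tuple $(x_1,\ldots,x_q)\in\Alt_N^q$ is an odd cactus if and only if $x_1\cdots x_q$ is an $N$-cycle and $\sum_i\la(x_i)=n$.
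\end{lemma}
\begin{proof}
By Proposition~\ref{prop:blocks}, the condition $\sum_i\la(x_i)=n$ means $\sum_i\oc(x_i)=(q-1)N+1$. The incidence graph has $qN$ edges and $N+\sum_i\cyc(x_i)$ vertices. If it is connected, then
\[
\sum_i\oc(x_i)\;\leq\;\sum_i\cyc(x_i)\;\leq\;(q-1)N+1,
\]
and both inequalities are equalities exactly for odd cacti. Since an $N$-cycle is transitive, this proves the ``if'' part. It also shows that an odd cactus has $\sum_i\la(x_i)=n$. In that case, concatenating reduced words for the $x_i$ gives a word with $n$ letters that generate a transitive group. By Lemma~\ref{lem:ree} its product has at most $2n-N+2=1$ cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
The $(N-1)!$ long cycles are conjugate in $\Sym_N$, and $\la$ depends only on the cycle type. By~\eqref{eq:multichain} and Lemma~\ref{lem:cactus}, there are thus $(N-1)!\,\Zet(q)$ odd cacti on $[N]$. Hence there are $N!\,\Zet(q)$ odd cacti with a marked point.

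An \emph{$i$-branch} on a finite, possibly empty, set $Y$ is an odd cactus on $Y\sqcup\{*\}$ in which $x_j$ fixes $*$ for all $j\neq i$. Let $A(z)$ be the exponential generating function of $i$-branches, counted by $|Y|$. It does not depend on $i$.

Cutting the tree at its marked point splits a marked odd cactus into $q$ branches, one of each color, whose sets partition the unmarked points. Conversely, any such branches can be glued at $*$. The exponential generating function of marked odd cacti is therefore $zA^q$, and
\[
\Zet(q)=[z^N]\,zA^q=[z^{2n}]\,A^q .
\]

In an $i$-branch, the cycle of $x_i$ through $*$ is $(*\;a_1\;\ldots\;a_{2j})$ for a unique sequence of points $a_1,\ldots,a_{2j}$ with $j\geq 0$. The rest of the tree consists of $q-1$ arbitrary branches glued at each of these $2j$ points, one for each color other than $i$. Hence
\[
A=\sum_{j\geq 0}\bigl(zA^{q-1}\bigr)^{2j},\qquad\text{that is,}\qquad A=1+z^2A^{2q-1}.
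\]
So $A(z)=F(z^2)$, where $F$ is the series in~\eqref{eq:raney} for $p=2q-1$. As $pn+q=q(2n+1)-n$, the formula holds for all integers $q\geq 1$, and these values determine the polynomial.
\end{proof}

\begin{example}
For $q=2$ we have $A=1+z^2+3z^4+12z^6+\cdots$ and $A^2=1+2z^2+7z^4+30z^6+\cdots$. The intervals for $N=3,5,7$ thus have $2$, $7$ and $30$ elements.
\end{example}

\begin{remark}
Counting the factorizations of all long cycles at once is an idea of D\'enes~\cite{Denes}. Cacti were used to encode minimal factorizations by Goulden and Jackson~\cite{GJ}, and decompositions of labeled and unlabeled cacti into branches are studied in~\cite{BBLL}. For $q=2$ the description of $\Zet(q)$ by pairs of ternary trees is in~\cite[Section~5.3]{MN}, and the series identity is in~\cite[Section~4.1]{EH}. The saving here comes from imposing oddness before counting, so that all colors share a single series in one variable.
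\end{remark}

%%%%%%%%%%%%%%%%%%%%%%
\section{Hurwitz Orbits}\label{sec:hurwitz}
%%%%%%%%%%%%%%%%%%%%%%

There are $(2k)!/k!$ normal words for $x$, and they are reduced. Theorem~\ref{thm:hurwitz} is therefore contained in the following statement.

\begin{theorem}\label{thm:normal}
For $x\in\Alt_N$, each Hurwitz orbit in $\red_{\bth}(x)$ contains exactly one normal word.
\end{theorem}

We begin with the smallest case with $k>0$, which is also the example in~\cite[Section~6]{MN}.

\begin{example}\label{ex:four}
Let $x=(1\;2)(3\;4)\in\Alt_4$. Starting from $\vv_1^+$ and $\vv_1^-$, the move $\sigma_1$ gives
\begin{gather*}
(1\,2\,3)|(2\,3\,4)\ \to\ (2\,3\,4)|(1\,4\,2)\ \to\ (1\,4\,2)|(1\,4\,3)\ \to\ (1\,4\,3)|(1\,2\,3),\\
(1\,3\,2)|(1\,3\,4)\ \to\ (1\,3\,4)|(1\,2\,4)\ \to\ (1\,2\,4)|(2\,4\,3)\ \to\ (2\,4\,3)|(1\,3\,2).
\end{gather*}
All eight $3$-cycles of $\Alt_4$ occur as first letters, and the first letter determines the second. So every reduced word for $x$ is equivalent to $\vv_1^+$ or to $\vv_1^-$.
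\end{example}

The reduction to this example rests on the next lemma, which we prove at the end of the section.

\begin{lemma}\label{lem:ear}
If $x$ has a cycle of length at least $3$, then every $\ww\in\red_{\bth}(x)$ is equivalent to a word that begins with some ear of $x$.
\end{lemma}

It follows that the ear can be prescribed.

\begin{proposition}\label{prop:ear}
For every ear $u_x(a)$ of $x$, every $\ww\in\red_{\bth}(x)$ is equivalent to a word that begins with $u_x(a)$.
\end{proposition}
\begin{proof}
We use induction on $\la(x)$. By Lemma~\ref{lem:ear}, $\ww\sim u_x(b)|\ww'$ for some $b$. If $a=x^j(b)$ for some $j$, then $x^ju_x(b)x^{-j}=u_x(a)$ and (H3) finishes the proof. Otherwise $a$ and $b$ lie in different cycles of $x$. Then $u_x(a)$ is also an ear of the product of $\ww'$, so $\ww'\sim u_x(a)|\ww''$ by induction. The two ears are disjoint, and we swap them by (H1).
\end{proof}

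To separate orbits we use the real Clifford algebra with generators $\gamma_1,\ldots,\gamma_N$ and relations $\gamma_i^2=1$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\neq j$. It has dimension $2^N$. For $t=(a\;b\;c)$ put
\[
\hat t=(\gamma_a-\gamma_b)(\gamma_b-\gamma_c)=\gamma_a\gamma_b+\gamma_b\gamma_c+\gamma_c\gamma_a-1.
\]
The right-hand side is cyclically symmetric in $a,b,c$, so $\hat t$ depends only on $t$. It is invertible because $(\gamma_a-\gamma_b)^2=2$. For a block $B$ of a word $\ww$, let $\Lambda_B(\ww)$ be the product of the $\hat t$ over the letters $t$ in $B$, in the order in which they occur.

\begin{lemma}\label{lem:lift}
The element $\Lambda_B(\ww)$ is invariant under the Hurwitz action.
\end{lemma}
\begin{proof}
The relations give $(\gamma_a-\gamma_b)\gamma_i=-\gamma_{\tau(i)}(\gamma_a-\gamma_b)$ for $\tau=(a\;b)$ and all $i$. Hence $\hat s\gamma_i\hat s^{-1}=\gamma_{s(i)}$ for every $3$-cycle $s$, and therefore $\widehat{sts^{-1}}\;\hat s=\hat s\,\hat t$. So a move on two letters of the same block does not change the product. A move on letters of different blocks only swaps them.
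\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $\ww\in\red_{\bth}(x)$. Applying Proposition~\ref{prop:ear} to the ears $u_1,\ldots,u_m$ of~\eqref{eq:peel} in turn gives $\ww\sim\uu|\vv$ with $\vv\in\red_{\bth}(x_0)$. By Proposition~\ref{prop:blocks}, each block of $\vv$ is either a fixed point of $x_0$, with no letters, or a pair of transpositions of $x_0$, with two letters. We sort the letters of $\vv$ by blocks using (H1), and apply Example~\ref{ex:four} to each pair. The result is a normal word.

Conversely, we recover a normal word $\ww=\uu|\vv_1^{\varepsilon_1}|\cdots|\vv_k^{\varepsilon_k}$ from its orbit. The letters of $\vv_j^{\varepsilon_j}$ link the two even cycles of $x$ that contain the $j$th pair $(a\;b),(c\;d)$. By Proposition~\ref{prop:blocks} these two cycles form a block $B$. Thus the blocks determine the pairing. Let $U$ be the product of the $\hat u_i$ over the letters $u_i$ of $\uu$ in $B$. From $(\gamma_b-\gamma_c)^2=(\gamma_a-\gamma_c)^2=2$ we get
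\[
\Lambda_B(\ww)=\varepsilon_j\cdot 2\,U\,(\gamma_a-\gamma_b)(\gamma_c-\gamma_d).
\]
The factor after $\varepsilon_j$ is invertible and does not depend on the signs. By Lemma~\ref{lem:lift}, the orbit determines $\varepsilon_j$.
\end{proof}

\begin{remark}
The pairing of the even cycles is the matching invariant of~\cite{MN}. Combining (H3) with an induction on the length goes back to Bessis~\cite[Proposition~1.6.1]{Bessis}, and is also used in~\cite{MN}, where it is noted that the case $k=0$ follows from~\cite[Theorem~5.4.11]{LZ}. Lemma~\ref{lem:ear} is what allows us to work with ears alone, and not with all $3$-cycles below $x$.

The element $\hat t/2$ is the lift of order three of $t$ to Schur's double cover of $\Alt_N$~\cite{Schur}. Up to a scalar, $\Lambda_B$ is thus the lifting invariant of Fried and Serre~\cite{Fried,Serre}. Fried used it to separate the braid orbits of tuples of $3$-cycles whose product is the identity.
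\end{remark}

It remains to find one ear.

\begin{proof}[Proof of Lemma~\ref{lem:ear}]
Let $B$ be a block of $\ww$ that contains a cycle of $x$ of length at least $3$, and let $r\geq 1$ be its number of letters. Call a point of $B$ \emph{private} if exactly one letter moves it.

(i) Suppose that some letter moves two private points. Write it as $(a\;b\;c)$ with $a$ and $b$ private. By (H2), $\ww$ is equivalent to a word that begins with a letter $(a\;b\;c')$ and whose other letters all fix $a$ and $b$. Then $x(a)=b$ and $x(b)=c'$, so this first letter is the ear $u_x(a)$.

(ii) Otherwise the number $p$ of private points is at most $r$. Each of the other points of $B$ is moved by at least two letters, and $|B|\geq 2r$ by Proposition~\ref{prop:blocks}. Counting incidences between letters and points gives
\[
3r\;\geq\;p+2(|B|-p)\;\geq\;4r-p\;\geq\;3r.
\]
Equality holds throughout. So each letter in $B$ moves exactly one private point, each of the other points of $B$ is moved by exactly two letters, and $|B|=2r$. In particular $B$ consists of two even cycles, and hence $|B|\geq 4+2=6$.

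Choose two letters $s,t$ in $B$ that move a common point and are as close as possible in $\ww$. The letters between them are disjoint from both, so by (H1) we may assume that they are adjacent, in the order $s|t$. If they shared two points, then no other letter would move any of their four points, and these would form all of $B$. This contradicts $|B|\geq 6$. So we can write
\[
s=(a\;b\;c),\qquad t=(c\;d\;f),\qquad st=(a\;b\;c\;d\;f)
\]
with five distinct points. Three of them are fixed by all other letters, namely $c$ and the private points of $s$ and $t$. Among any three points of a $5$-cycle two are consecutive. Thus there is a power $h$ of $st$ such that $h(a)$ and $h(b)$ are fixed by all other letters. By (H3) we may replace $s|t$ by $hsh^{-1}|hth^{-1}$. Now $h(a)$ and $h(b)$ are private points of $hsh^{-1}$, and we are in case~(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions}\label{sec:ext}
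%%%%%%%%%%%%%%%%%%%%%%

Section~\ref{sec:enum} carries over to the group generated by the $(d+1)$-cycles of $\Sym_N$, where $N=dn+1$. Its length function $\ell$ satisfies $d\,\ell(x)\geq N-\cyc(x)$, with equality exactly when all cycle lengths of $x$ are congruent to $1$ modulo $d$; see~\cite[Lemma~2.2]{MNW}. Lemma~\ref{lem:ree} holds with $dr$ in place of $2r$. It follows as before that Lemma~\ref{lem:cactus} holds with ``odd'' replaced by ``of length $1$ modulo $d$''. The branches now satisfy $A=1+z^dA^{d(q-1)+1}$, and~\eqref{eq:raney} gives the zeta polynomial
\[
[z^{dn}]\,A^q=\frac{q}{(q-1)N+n+1}\binom{(q-1)N+n+1}{n}
\]
for the interval below a long cycle. This recovers~\cite[Theorem~1.3]{MNW}.

\begin{thebibliography}{99}

\bibitem{Bessis} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 647--683.

\bibitem{Biane} P.~Biane, \emph{Some properties of crossings and partitions}, Discrete Math. \textbf{175} (1997), 41--53.

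\bibitem{BBLL} M.~B\'ona, M.~Bousquet, G.~Labelle, and P.~Leroux, \emph{Enumeration of $m$-ary cacti}, Adv. in Appl. Math. \textbf{24} (2000), 22--56.

\bibitem{Denes} J.~D\'enes, \emph{The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{4} (1959), 63--71.

\bibitem{EH} R.~Ehrenborg and G.~Hetyei, \emph{On the structure of the $d$-indivisible noncrossing partition posets}, arXiv:2407.08577.

\bibitem{Fried} M.~D. Fried, \emph{Alternating groups and moduli space lifting invariants}, Israel J. Math. \textbf{179} (2010), 57--125.

\bibitem{GJ} I.~P. Goulden and D.~M. Jackson, \emph{The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group}, European J. Combin. \textbf{13} (1992), 357--365.

\bibitem{GKP} R.~L. Graham, D.~E. Knuth, and O.~Patashnik, \emph{Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.

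\bibitem{HR} M.~Herzog and K.~B. Reid, \emph{Representation of permutations as products of cycles of fixed length}, J. Austral. Math. Soc. Ser. A \textbf{22} (1976), 321--331.

\bibitem{Hurwitz} A.~Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. \textbf{39} (1891), 1--60.

\bibitem{KM} C.~Krattenthaler and T.~W. M\"uller, \emph{Decomposition numbers for finite Coxeter groups and generalised non-crossing partitions}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2723--2787.

\bibitem{Kreweras} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{LZ} S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem{MN} H.~M\"uhle and P.~Nadeau, \emph{A poset structure on the alternating group generated by $3$-cycles}, Algebr. Comb. \textbf{2} (2019), 1285--1310; arXiv:1803.00540.

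\bibitem{MNW} H.~M\"uhle, P.~Nadeau, and N.~Williams, \emph{$k$-Indivisible noncrossing partitions}, arXiv:1904.05573.

\bibitem{Ree} R.~Ree, \emph{A theorem on permutations}, J. Combin. Theory Ser. A \textbf{10} (1971), 174--175.

\bibitem{Schur} I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{139} (1911), 155--250.

\bibitem{Serre} J.-P. Serre, \emph{Rel\`evements dans $\widetilde{\mathfrak{A}}_n$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 477--482.

\end{thebibliography}

\end{document}
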